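\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\vC}{\operatorname{vC}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator*{\wlim}{w-lim}

\title[Tensor decompositions of factors of amalgams]
{An elementary classification of tensor decompositions\\
for II$_1$ factors of amalgamated free product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chifan, de Santiago and Sucpikarnon proved that, under a primeness assumption
on $L(\Sigma)$, every tensor decomposition of $L(\Gamma_1*_\Sigma\Gamma_2)$
comes from a direct product decomposition of the group. We give a short proof
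based on the projection onto the words that begin in $\Gamma_1$. It uses no
deformations, no relative or weak amenability, and no subfactor index theory.
It also weakens the hypothesis from virtual primeness to primeness.
\end{abstract}

\maketitle

\section{Introduction}

A direct product decomposition of a group $\Gamma$ gives a tensor decomposition
of $L(\Gamma)$, and it is usually hard to decide whether there are others. A
II$_1$ factor is \emph{prime} when it is not a tensor product of two II$_1$
factors. Primeness of the free group factors is due to Popa \cite{Po83} in
uncountable rank and to Ge \cite{Ge98} in finite rank. Other proofs and wide
extensions came from $C^*$-algebraic methods \cite{Oz03}, closable derivations
\cite{Pe06} and malleable deformations \cite{Po06,CH08}. For products of
hyperbolic groups \cite{OP03}, and for icc groups measure equivalent to such
products \cite{DHI16}, all tensor decompositions are known to come from the group.

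\subsection{Statements of main results}
We prove the corresponding theorem for amalgams. It is the first main theorem
of Sucpikarnon's dissertation \cite[Theorem 1.1]{Su19}, and it appeared in joint
work with Chifan and de Santiago \cite[Theorem A]{CdSS17}. (The separate theorems
of \cite{Su19} on wreath products and McDuff's groups are not considered here.)
As in \cite{CdSS17}, groups are countable. A group is \emph{finite-by-icc} if its
quotient by some finite normal subgroup is icc.

\begin{thm}\label{main}
Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ be icc, with $[\Gamma_1:\Sigma]\ge2$ and
$[\Gamma_2:\Sigma]\ge3$. Suppose that $\Sigma$ is finite-by-icc and that every
corner of $L(\Sigma)$ which is a II$_1$ factor is prime. If
$L(\Gamma)=M_1\vt M_2$ with $M_1,M_2$ diffuse, then
\[
\Sigma=\Omega\times\Sigma_0,\qquad
\Gamma_i=\Omega\times\Gamma_i^0\quad(i=1,2),\qquad
\Gamma=\Omega\times(\Gamma_1^0*_{\Sigma_0}\Gamma_2^0)
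\]
for some subgroups $\Omega,\Gamma_1^0,\Gamma_2^0$ and a finite subgroup
$\Sigma_0<\Gamma_1^0,\Gamma_2^0$. In addition, for some unitary
$u\in L(\Gamma)$, some $t>0$ and some permutation $s$ of $\{1,2\}$,
\[
M_{s(1)}=uL(\Omega)^tu^*\qquad\text{and}\qquad
M_{s(2)}=uL(\Gamma_1^0*_{\Sigma_0}\Gamma_2^0)^{1/t}u^*.
\]
\end{thm}

In \cite{Su19} the corners are assumed \emph{virtually prime}: no two commuting
diffuse subfactors generate a subfactor of finite index. This implies primeness,
so Theorem \ref{main} contains the original statement.

The analytic part of the proof is the following case of
\cite[Corollary 6.2]{Su19}. It makes no assumption on $L(\Sigma)$. The symbol
$\prec_M$ is recalled in Section \ref{popa}.

\begin{thm}\label{core}
Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ be icc, with $[\Gamma_1:\Sigma]\ge2$ and
$[\Gamma_2:\Sigma]\ge3$. If $M=L(\Gamma)=P\vt Q$, then $P\prec_M L(\Sigma)$ or
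$Q\prec_M L(\Sigma)$.
\end{thm}

For $\Sigma=\{1\}$, our argument is in particular an elementary proof that the
free group factors are prime.

\subsection{Comments on the proof}
In \cite{CdSS17,Su19}, Theorem \ref{core} is deduced from the normalizer theorem
of Ioana and Vaes \cite{Io12,Va13}. That theorem rests on the free product
deformation of \cite{IPP05} and on the Popa--Vaes dichotomy \cite{PV11}. Recent
work takes the same route; see \cite[Theorem 3.4]{ACF26}. The passage to Theorem
\ref{main} then goes through a theory of spatially commensurable subalgebras,
which uses the downward basic construction and technical results of
\cite{CKP14,CdSS15}.

We replace both parts. Theorem \ref{core} comes from one inequality, Lemma
\ref{key}, modelled on a fact about words: if $w$ and $w'$ begin in different
factors, a word $b$ cannot cancel against both, so its beginning is visible in
$bw$ or in $bw'$. Next, a computation of Fourier coefficients shows that a corner
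of $L(\Sigma)$ is \emph{exactly} a tensor factor of a corner of $M$, so finite
index subfactors never arise. Beyond textbook facts we quote only Popa's
intertwining criterion and, to obtain $u$ and $t$ at the very end, a conjugacy
lemma of Ozawa and Popa. The original proof uses both as well.

Several ingredients are borrowed, although we prove them here. Lemmas
\ref{cotlar} and \ref{module} are versions of results of Mei and Ricard on free
Hilbert transforms \cite{MR16}, and the scalar form \eqref{scalar} of their
Cotlar identity is from \cite{GPX22}. Houdayer and Ioana \cite{HI23} have applied
these transforms to relative commutants in ultraproducts. Playing a central state
against a paradoxical decomposition is familiar from \cite{BC14,BIP18}. The idea
of showing that the projection $z$ of Proposition \ref{exact} lies in the core is
from \cite[Theorem 6.3]{Su19}, where this is done by other means for a factorial
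core of infinite index. The combination of virtual centralizers with the
Ge--Kadison splitting theorem follows \cite{CdSS15,DHI16,CdSS17}. What is new, to
our knowledge, is Lemma \ref{key}, the resulting proof of Theorem \ref{core}, and
the arguments that remove subfactor index theory from Section \ref{results}.

\section{Von Neumann algebras}

Throughout, $\Gamma$ is an infinite icc group and $M=L(\Gamma)$, with trace
$\tau$ and canonical unitaries $u_g$. We view $M$ both inside
$L^2(M)=\ell^2(\Gamma)$ and as acting on it from the left. The product of two
vectors of $L^2(M)$ lies in $L^1(M)$. We write $\ip\xi\eta=\tau(\eta^*\xi)$ for
$\xi,\eta\in L^2(M)$, and also for $\xi\in L^1(M)$, $\eta\in M$.

\subsection{Group von Neumann algebras}
The \emph{virtual centralizer} $\vC(K)$ of a subgroup $K<\Gamma$ consists of the
elements of $\Gamma$ with finitely many $K$-conjugates. It is a subgroup
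normalized by $K$. The Fourier coefficients of an element commuting with $L(K)$
are square summable and constant on $K$-conjugacy classes, so
\begin{equation}\label{vc}
L(K)'\cap M\subset L(\vC(K)).
\end{equation}
In particular, $L(K)'\cap M=\mathbb C1$ if $[\Gamma:K]<\infty$. If $K$ is
finite-by-icc, then $K\cap\vC(K)$ has trivial image in the icc quotient and is
therefore finite. In that case $\Z(L(K))$ is finite dimensional.

\subsection{Tensor products}
Let $f\in M$ be a nonzero projection, let $A\subset fMf$ be a von Neumann
subalgebra with unit $f$, and put $C=A'\cap fMf$. We say that $A$ \emph{splits}
if $A\vee C=fMf$. Then $A$ and $C$ are factors, $fMf=A\vt C$, and $C$ splits with
relative commutant $A$. Part (1) below is the easy tracial case of \cite{GK96}.

\begin{lem}\label{split}
Let $A$ and $C=A'\cap fMf$ be as above.
\begin{enumerate}
\item If $A$ splits and $A\subset N\subset fMf$ is a von Neumann algebra, then
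$N=A\vt(N\cap C)$.
\item Let $r$ be a nonzero projection in $A$ or in $C$, and let $z$ be its central
support in that algebra. If $rAr$ splits, then $Az$ splits and $zMz=Az\vt Cz$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose an orthonormal basis $(a_i)\subset A$ of $L^2(A)$. Each $x\in N$ has
the $L^2$-expansion $\sum_i a_i\otimes E_C(a_i^*x)$. The element $E_C(a_i^*x)$ is
in the $\|\cdot\|_2$-closed convex hull of the $\U(A)$-conjugates of $a_i^*x$,
so it belongs to $N\cap C$.

(2) In either case $(rAr)'\cap rMr=rCr$, so $rMr\subset A\vee C$. Choose partial
isometries $w_i\in A\vee C$ with $w_i^*w_i\le r$ and $\sum_iw_iw_i^*=z$. Then
$zxz=\sum_{i,j}w_i(w_i^*xw_j)w_j^*\in A\vee C$ for every $x\in M$. Since $z$ is
central in $A\vee C$, we get $zMz=Az\vee Cz$.
\end{proof}

\subsection{Amplification}
A decomposition $M=N_1\vt N_2$ into II$_1$ factors and a number $t>0$ determine a
decomposition $M=N_1^t\vt N_2^{1/t}$, unique up to unitary conjugacy. Moving a
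tensor factor $M_k(\mathbb C)$ from the first side to the second replaces $t$ by
$t/k$. Since $(N_1\vt N_2)^t\cong N_1^t\vt N_2$, primeness is preserved by
amplification.

\section{Intertwining results in amalgamated free products}

\subsection{Popa's intertwining techniques}\label{popa}
Let $B\subset M$ be a von Neumann subalgebra. A norm bounded sequence $(x_n)$ in
$M$ \emph{escapes} from $B$ if $\|E_B(xx_ny)\|_2\to0$ for all $x,y\in M$. In that
case $(x_n^*)$ and all the sequences $(xx_ny)$ escape too.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{criterion}
For von Neumann subalgebras $P,B\subset M$, the following are equivalent.
\begin{enumerate}
\item No sequence of unitaries of $P$ escapes from $B$.
\item There are projections $p\in P$ and $f\in B$, a unital normal
$*$-homomorphism $\theta:pPp\to fBf$, and a nonzero partial isometry $v\in fMp$
with $\theta(x)v=vx$ for all $x\in pPp$.
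\end{enumerate}
\end{thm}

One writes $P\prec_MB$ when these conditions hold.

\begin{prop}[{\cite[Proposition 12]{OP03}}]\label{op}
Let $M=N_1\vt N_2$ with $N_1,N_2$ II$_1$ factors. Let $P\subset M$ be a II$_1$
subfactor such that $P'\cap M$ is a factor and $P\prec_MN_1$. Then
$u^*Pu\subset N_1^t$ for some $u\in\U(M)$ and some decomposition
$M=N_1^t\vt N_2^{1/t}$ with $t>0$.
\end{prop}

\subsection{The first letter projection}
Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ be as in Theorem \ref{core}. Put
$B=L(\Sigma)$; ``escaping'' will mean escaping from $B$. Every $g\notin\Sigma$ is
a reduced word, that is, a product of letters taken alternately from
$\Gamma_1\setminus\Sigma$ and $\Gamma_2\setminus\Sigma$. The length of the word
and the factor in which it begins depend only on $g$.

Let $W\subset\Gamma\setminus\Sigma$ be the set of elements that begin in
$\Gamma_1$, and let $m$ be its indicator function. Define projections $e$ and
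$e^\circ$ on $L^2(M)$ by
\[
e(u_g)=m(g)u_g,\qquad e^\circ(u_g)=m(g^{-1})u_g.
\]
Thus $e^\circ(x)=e(x^*)^*$. Since $\Sigma W\Sigma=W$, the map $e$ is
$B$-bimodular. Let
\[
\cS=\operatorname{span}\{xey: x,y\in M\}\subset\mathcal B(L^2(M)).
\]
This space is closed under adjoints and under multiplication by $M$ on either
side.

\begin{lem}\label{paradox}
No state $\varphi$ on $\mathcal B(L^2(M))$ satisfies
$\varphi(u_geu_g^*)=\varphi(e)$ for all $g\in\Gamma$.
\end{lem}

\begin{proof}
The operator $u_geu_g^*$ is the projection onto $\ell^2(gW)$. For
$\alpha\in\Gamma_1\setminus\Sigma$ we have $W\cup\alpha W=\Gamma$, which gives
$\varphi(e)\ge1/2$. If $1,\beta,\beta'\in\Gamma_2$ lie in distinct left cosets of
$\Sigma$, then $W,\beta W,\beta'W$ are disjoint, which gives $\varphi(e)\le1/3$.
\end{proof}

\begin{lem}\label{cotlar}
For all $x,y,z\in M$,
\begin{equation}\label{identity}
\ip{e(z)e(x)}{y}-\ip{(ee^\circ)(z)x}{y}+\ip{E_B(z)e(x)}{y}
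=\ip{ze(x)-e^\circ(z)x}{e(y)}.
\end{equation}
Moreover, $\|e(x)\|_4\le2\|x\|$.
\end{lem}

\begin{proof}
For $g,h\in\Gamma$ we have
\begin{equation}\label{scalar}
\big(m(gh)-m(g)\big)\big(m(h)-m(g^{-1})\big)=1_\Sigma(g)\,m(h).
\end{equation}
Indeed, for $g\in\Sigma$ both sides equal $m(h)$. If $g\notin\Sigma$ and
$m(h)\ne m(g^{-1})$, then either $h\in\Sigma$ or the concatenation of $g$ and $h$
is reduced, and in both cases $m(gh)=m(g)$.

Expanding \eqref{scalar} gives \eqref{identity} for $z=u_g$, $x=u_h$ and
$y=u_{gh}$. For any other canonical unitary $y$, all terms vanish. Each term is
separately strongly continuous on bounded sets, so Kaplansky's theorem gives
\eqref{identity} in general.

Now take $y=x$ with $\|x\|\le1$. One of the five terms of \eqref{identity} is
$\ip{ze(x)}{e(x)}=\tau(ze(x)e(x)^*)$, and each of the other four has modulus at
most $\|z\|_2$. As $z\in M$ is arbitrary, $\|e(x)\|_4^2=\|e(x)e(x)^*\|_2\le4$.
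\end{proof}

\begin{lem}\label{module}
If $(x_n)$ is escaping, $y\in M$ and $S\in\cS$, then
\[
\|S(x_ny)-S(x_n)y\|_2\to0\qquad\text{and}\qquad
\|e^\circ(yx_n)-ye^\circ(x_n)\|_2\to0.
\]
\end{lem}

\begin{proof}
Both assertions follow from the first one for $S=e$. The elements $y$ for which
that assertion holds for all escaping sequences form an algebra. If
$h\in\Gamma_1\cup\Gamma_2$, then $m(gh)=m(g)$ unless $g\in\Sigma$ or
$gh\in\Sigma$. Hence
\[
\|e(x_nu_h)-e(x_n)u_h\|_2\le\|E_B(x_n)\|_2+\|E_B(x_nu_h)\|_2\to0,
\]
and the algebra contains $\mathbb C[\Gamma]$. By Lemma \ref{cotlar} and H\"older's
inequality, $\|e(x_ny)-e(x_n)y\|_2\le3\|x_n\|\|y\|_4$. So the algebra is
$\|\cdot\|_4$-closed in $M$, and by Kaplansky's theorem it equals $M$.
\end{proof}

In the next lemma, the point is that $\varepsilon_k$ does not depend on $w$ and
$w'$.

\begin{lem}\label{key}
Let $(b_k)$ be an escaping sequence of unitaries, let $S\in\cS$, and let
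$x,y\in\U(M)$. There are numbers $\varepsilon_k\to0$ such that, for all
$w,w'\in\U(M)$,
\[
\big|\ip{S(b_k)\,x\,\big(e(w)w^*-e(w')w'^*\big)}{b_ky}\big|
\le2\|S^*(b_kyw)\|_2+2\|S^*(b_kyw')\|_2+\varepsilon_k.
\]
\end{lem}

\begin{proof}
Write $S=\sum_js_jet_j$ with $s_j,t_j\in M$. In \eqref{identity}, replace
$(z,x,y)$ by $(t_jb_kx,\ w,\ s_j^*b_kyw)$ and sum over $j$. The three terms on the
left are as follows.
\begin{itemize}
\item The first is $\ip{S(b_kx)e(w)w^*}{b_ky}$.
\item The second is $\lambda_k=\sum_j\ip{(ee^\circ)(t_jb_kx)}{s_j^*b_ky}$, in
which $w$ has cancelled.
\item The third has modulus at most $\sum_j\|s_j\|\|E_B(t_jb_kx)\|_2$, which
tends to $0$.
\end{itemize}
By Lemma \ref{module} we may replace $S(b_kx)$ by $S(b_k)x$ on the left, and
$e^\circ(t_jb_kx)$ by $t_je^\circ(b_kx)$ on the right. The errors tend to $0$
uniformly in $w$, because $\|e(w)\|_2\le1$ and
$\|e(s_j^*b_kyw)\|_2\le\|s_j\|$. Since $S^*=\sum_jt_j^*es_j^*$, we obtain
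\[
\ip{S(b_k)\,x\,e(w)w^*}{b_ky}
=\lambda_k+\ip{b_kx\,e(w)-e^\circ(b_kx)w}{S^*(b_kyw)}+o(1),
\]
uniformly in $w$. The vector $b_kx\,e(w)-e^\circ(b_kx)w$ has norm at most $2$.
Subtracting the same formula for $w'$ proves the lemma.
\end{proof}

\subsection{Intertwining a tensor factor into the core}

\begin{proof}[Proof of Theorem \ref{core}]
Suppose that the conclusion fails. Then there are escaping sequences
$a_n\in\U(P)$ and $b_k\in\U(Q)$. Fix a free ultrafilter $\omega$ on $\mathbb N$
and define states on $\mathcal B(L^2(M))$ by
\[
\varphi(T)=\lim_{n\to\omega}\ip{T(a_n)}{a_n},\qquad
\psi(T)=\lim_{k\to\omega}\ip{T(b_k)}{b_k}.
\]
Both restrict to $\tau$ on $M$. Let $M_0$ be the linear span of $\U(P)\U(Q)$, a
strongly dense $*$-subalgebra of $M$. We will average $\psi$ into a state
forbidden by Lemma \ref{paradox}.

\smallskip
\noindent\emph{Step 1: a nonzero vector.}
For $x\in M$, define a weak limit in $L^2(M)$ by
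\[
\Phi(x)=\wlim_{n\to\omega}\,e(xa_n)a_n^*.
\]
Then $\|\Phi(x)\|_2\le\|x\|_2$. Since $Q$ commutes with $a_n$, Lemma \ref{module}
gives $\Phi(xq)=\Phi(x)q$ for $q\in Q$.

Suppose that $\Phi(p)=\Phi(1)p$ for all $p\in\U(P)$. Then $\Phi(x)=\Phi(1)x$ on
$M_0$, and hence on $M$ by Kaplansky's theorem. It follows that
\[
\varphi(u_g^*eu_g)=\ip{\Phi(u_g)}{u_g}=\ip{\Phi(1)}{1}=\varphi(e)
\qquad(g\in\Gamma),
\]
contrary to Lemma \ref{paradox}. So we can fix $p_0\in\U(P)$ such that
\[
c:=\Phi(1)-\Phi(p_0)p_0^*\ne0.
\]

\smallskip
\noindent\emph{Step 2: a continuity property of $\psi$.}
For $S\in\cS$ and $p\in\U(P)$, put
\[
\nu_p(S)=\lim_{n\to\omega}\|S^*(pa_n)\|_2=\varphi(p^*SS^*p)^{1/2},\qquad
\Psi(S)=\wlim_{k\to\omega}\,b_k^*S(b_k)\in L^2(M).
\]
Then $\|\Psi(S)\|_2\le\|S\|$ and $\tau(\Psi(S))=\psi(S)$.

Let $x\in\U(M)$, $p\in\U(P)$ and $q\in\U(Q)$. Apply Lemma \ref{key} with $y=pq$,
$w=a_n$ and $w'=p_0a_n$. Keep $k$ fixed and let $n\to\omega$. The vector
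$e(w)w^*-e(w')w'^*$ converges weakly to $c$. Moreover,
\[
b_kyw=(pa_n)(b_kq)\qquad\text{and}\qquad b_kyw'=(pp_0a_n)(b_kq),
\]
so by Lemma \ref{module} the two norms in Lemma \ref{key} converge to $\nu_p(S)$
and $\nu_{pp_0}(S)$. Letting $k\to\omega$ afterwards gives
\begin{equation}\label{bound}
\big|\tau\big(\Psi(S)\,xc(pq)^*\big)\big|\le2\nu_p(S)+2\nu_{pp_0}(S)
\qquad(S\in\cS).
\end{equation}

The closed span of the vectors $xc(pq)^*$ is a nonzero $M$-$M$-subbimodule of
$L^2(M)$. As $M$ is a factor, it is all of $L^2(M)$. Given $\delta>0$, there is
therefore a finite linear combination $\xi$ of these vectors with
$\|1-\xi\|_2<\delta$, and then
$|\psi(S)|\le|\tau(\Psi(S)\xi)|+\delta\|S\|$ for all $S\in\cS$. Together with
\eqref{bound}, this shows that for every norm bounded net $(S_i)$ in $\cS$,
\begin{equation}\label{continuity}
\nu_p(S_i)\to0\ \text{ for all }p\in\U(P)
\quad\Longrightarrow\quad\psi(S_i)\to0.
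\end{equation}

\smallskip
\noindent\emph{Step 3: averaging.}
Let $S\in\cS$, $p\in\U(P)$ and $q\in\U(Q)$. Since $q^*pa_n=pa_nq^*$ and
$p^*b_k=b_kp^*$, Lemma \ref{module} gives
\begin{equation}\label{invariance}
\nu_p(qSq^*)=\nu_p(S)\qquad\text{and}\qquad\psi(pSp^*)=\psi(S).
\end{equation}
Thus $\U(Q)$ acts unitarily, by conjugation, on the Hilbert space $\mathcal K_p$
obtained from $(\cS,\nu_p)$ by separation and completion. The image in
$\mathcal K_p$ of
\[
\cS_0=\{qSq^*-S: S\in\cS,\ q\in\U(Q)\}
\]
is orthogonal to the invariant vectors.

Given $S_1,\dots,S_l\in\cS_0$ and $p_1,\dots,p_l\in\U(P)$, consider the closed
convex hull of the orbit of $(S_1,\dots,S_l)$ in $\bigoplus_j\mathcal K_{p_j}$.
Its element of least norm is invariant and is orthogonal to the invariant
vectors, so it is $0$. Hence there is a net $(\Theta_i)$ of convex combinations
of the maps $T\mapsto qTq^*$, $q\in\U(Q)$, such that
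\[
\nu_p(\Theta_i(S))\to0\qquad\text{for all }S\in\cS_0\text{ and }p\in\U(P).
\]

Let $\psi'$ be a weak$^*$ cluster point of the states $\psi\circ\Theta_i$. By
\eqref{continuity}, $\psi'$ vanishes on $\cS_0$, so $\psi'|_{\cS}$ is invariant
under conjugation by $\U(Q)$. It is also invariant under conjugation by $\U(P)$,
by \eqref{invariance} and because $P$ commutes with $Q$. Consequently
\[
\psi'(xS)=\psi'(Sx)\qquad(x\in M_0,\ S\in\cS).
\]
Since $\psi'|_M=\tau$, the Cauchy--Schwarz inequality bounds both sides by
$\|x\|_2\|S\|$ for every $x\in M$. The equality therefore extends to all
$x\in M$. Taking $x=u_g$ and $S=eu_g^*$ gives $\psi'(u_geu_g^*)=\psi'(e)$, which
contradicts Lemma \ref{paradox}.
\end{proof}

\section{Main results}\label{results}

\subsection{Tensor product decompositions of the core}

\begin{prop}\label{exact}
Let $\Gamma$ be as in Theorem \ref{core}, and let $B=L(\Sigma)$. Suppose that
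$M=P\vt Q$, where $P$ is a II$_1$ factor with $P\prec_MB$. Then, for some nonzero
projection $z\in B$, the algebra $zBz$ contains a II$_1$ factor with unit $z$
that splits.
\end{prop}

\begin{proof}
Take $p,f,\theta,v$ as in Theorem \ref{criterion}. Put $A=\theta(pPp)\subset fBf$,
which is a II$_1$ factor, and put $C=A'\cap fMf$. Then $r=vv^*\in C$, and
$v^*v=pq$ for a projection $q\in Q$. Conjugation by $v$ carries the inclusion
$pPp\otimes q\subset pPp\vt qQq$ onto $Ar\subset rMr$, so $Ar$ splits. Let $z$ be
the central support of $r$ in $C$. Lemma \ref{split}(2) gives $zMz=Az\vt Cz$. It
remains to prove that $z\in B$.

For $c\in C$, the vector $e(c)\in L^2(fMf)$ commutes with $A$, because $e$ is
$B$-bimodular. So it lies in $L^2(C)$ and commutes with $z$. The same is then true
of the commutation with $z$ for $e(ac)=ae(c)$, where $a\in A$. By density, $e(x)$
commutes with $z$ for every $x\in zMz$, and in particular $(1-z)e(x)z=0$.

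Let $g_n\in\Gamma\setminus W$ have lengths tending to infinity. The sequence
$(u_{g_n})$ is escaping, since $E_B(u_hu_{g_n}u_{h'})=0$ for fixed
$h,h'\in\Gamma$ and large $n$. Taking $x=zu_{g_n}yz$ and applying Lemma
\ref{module}, we get
\[
\|(1-z)e(zu_{g_n})\,yz\|_2\to0\qquad(y\in M).
\]
As $M$ is a II$_1$ factor, $1$ is a finite sum $\sum_iy_izy_i^*$ with $y_i\in M$.
Hence $\|(1-z)e(zu_{g_n})\|_2\to0$. Since $e(u_{g_n})=0$, it follows that
\[
\|e(zu_{g_n})\|_2^2=\ip{e(zu_{g_n})}{(z-1)u_{g_n}}\to0.
\]
Write $z=\sum_hz_hu_h$. If $hg_n\in W$, then $|z_h|\le\|e(zu_{g_n})\|_2$. Thus
$z_h=0$ whenever there are arbitrarily long words $g\notin W$ with $hg\in W$.

Fix $\alpha\in\Gamma_1\setminus\Sigma$ and $\beta\in\Gamma_2\setminus\Sigma$, and
let $h\notin\Sigma$. There are three cases.
\begin{itemize}
\item Suppose that $h\in W$. Since $[\Gamma_2:\Sigma]\ge3$, there is
$\gamma\in\Gamma_2\setminus\Sigma$ with $\ell\gamma\notin\Sigma$, where $\ell$ is
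the last letter of $h$. The words $g=\gamma(\alpha\beta)^n$ show that $z_h=0$.
\item Suppose that $h^{-1}\in W$. Then $z_h=\overline{z_{h^{-1}}}=0$.
\item Otherwise $h$ begins and ends in $\Gamma_2$. The words
$g=h^{-1}(\alpha\beta)^n$ show that $z_h=0$.
\end{itemize}
Therefore $z\in B$, and $Az\subset zBz$ is the required factor.
\end{proof}

\subsection{From a split corner to a direct product}
The next result holds for any subgroup $\Sigma$ with the stated properties, in
any icc group $\Gamma$.

\begin{prop}\label{product}
Let $\Sigma<\Gamma$ be finite-by-icc, and let $B=L(\Sigma)$. Suppose that $rBr$
splits for some nonzero projection $r\in B$. Then $\Gamma=\Omega\times\Lambda$,
where $\Omega<\Sigma$ and $\Sigma\cap\Lambda$ is finite.
\end{prop}

\begin{proof}
Put $\Lambda=\vC(\Sigma)$, $N=L(\Lambda)$ and $\Sigma_0=\Sigma\cap\Lambda$. The
group $\Sigma_0$ is finite, and $B\cap N=L(\Sigma_0)$. Let $z$ be the central
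support of $r$ in $B$. By Lemma \ref{split}(2),
\[
zMz=Bz\vt C,\qquad\text{where }C=(B'\cap M)z.
\]
By \eqref{vc} we have $z\in L(\Sigma_0)$ and $C\subset zNz$. Lemma \ref{split}(1),
applied to $C$, gives $zNz=L(\Sigma_0)z\vt C$. Let $f$ be a minimal projection of
$L(\Sigma_0)z$. Then $fNf=Cf$, and so
\begin{equation}\label{corner}
fMf=fBf\vt fNf.
\end{equation}
Let $z'$ be the central support of $f$ in $N$. By Lemma \ref{split}(2), $Nz'$
splits. In particular, $z'$ is a minimal projection of $\Z(N)$.

We claim that $z'=1$. The group $H=\Sigma\Lambda$ satisfies $zMz\subset L(H)$.
For $g\notin H$ this gives $zu_gz=zE_{L(H)}(u_g)z=0$. So the projections
$u_gzu_g^*$ are pairwise orthogonal as $g$ runs over representatives of
$\Gamma/H$, and $[\Gamma:H]\le\tau(z)^{-1}$. Next, $H$ normalizes $\Lambda$, so
the $H$-conjugates of $z'$ are minimal projections of $\Z(N)$ of equal trace.
There are only finitely many of them. Thus $z'$ commutes with a finite index
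subgroup of $\Gamma$, and $z'=1$ by \eqref{vc}.

We have shown that $N$ splits. Put $\Omega=\vC(\Lambda)$. As $N$ is a factor,
$\Omega\cap\Lambda=\{1\}$. By \eqref{vc} and Lemma \ref{split}(1),
\[
L(\Omega)=(N'\cap M)\vt(L(\Omega)\cap N)=N'\cap M.
\]
Hence $\Omega$ and $\Lambda$ commute and generate $\Gamma$, that is,
$\Gamma=\Omega\times\Lambda$.

Finally, let $g\in\Omega$. The element $u_gf\in fMf$ commutes with $fNf$, so it
belongs to $B$ by \eqref{corner}. Thus $E_B(u_g)f=u_gf\ne0$, which forces
$g\in\Sigma$.
\end{proof}

\subsection{Classification of tensor product decompositions}

\begin{proof}[Proof of Theorem \ref{main}]
Both $M_1$ and $M_2$ are II$_1$ factors. By Theorem \ref{core} we can choose $s$
so that $P:=M_{s(1)}\prec_MB=L(\Sigma)$.

Proposition \ref{exact} provides a projection $z\in B$ and a II$_1$ factor
$A\subset zBz$ with $zMz=A\vt C$. By Lemma \ref{split}(1), $zBz=A\vt D$ with
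$D\subset C$. The center $\Z(D)=\Z(B)z$ is finite dimensional; let $r_0$ be one of
its minimal projections. The corner $r_0Br_0=Ar_0\vt Dr_0$ is a II$_1$ factor. By
hypothesis it is prime, so $Dr_0$ is a matrix algebra. For a minimal projection
$r\in Dr_0$ we have $rBr=Ar$ and $rMr=Ar\vt rCr$. Thus $rBr$ splits.

Proposition \ref{product} now gives $\Gamma=\Omega\times\Lambda$, with
$\Omega<\Sigma$ and $\Sigma_0:=\Sigma\cap\Lambda$ finite. Put
$\Gamma_i^0=\Gamma_i\cap\Lambda$. Since $\Sigma$ and $\Gamma_i$ contain $\Omega$,
\[
\Sigma=\Omega\times\Sigma_0\qquad\text{and}\qquad
\Gamma_i=\Omega\times\Gamma_i^0.
\]
Projecting onto $\Lambda$ shows that $\Gamma_1^0$ and $\Gamma_2^0$ generate
$\Lambda$. An alternating word in the sets $\Gamma_i^0\setminus\Sigma_0$ is
reduced in $\Gamma$, hence nontrivial. Therefore
$\Lambda=\Gamma_1^0*_{\Sigma_0}\Gamma_2^0$.

It remains to identify the two factors. The groups $\Omega$ and $\Lambda$ are icc,
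being direct factors of $\Gamma$. They are infinite, because $\Sigma$ is infinite
and has infinite index in $\Gamma$. Since $B=L(\Omega)\vt L(\Sigma_0)$, the II$_1$
factor $L(\Omega)$ is isomorphic to a corner of $B$, so it is prime. The formula
$E_B(x)=\sum_{g\in\Sigma_0}E_{L(\Omega)}(xu_g^*)u_g$ shows that a sequence
escaping from $L(\Omega)$ also escapes from $B$. Hence $P\prec_ML(\Omega)$.

By Proposition \ref{op}, there are $u\in\U(M)$ and $t_0>0$ such that
$u^*Pu\subset L(\Omega)^{t_0}$, where $M=L(\Omega)^{t_0}\vt L(\Lambda)^{1/t_0}$.
Lemma \ref{split}(1) shows that $u^*Pu$ is a tensor factor of the prime factor
$L(\Omega)^{t_0}$. So $L(\Omega)^{t_0}=u^*Pu\vt M_k(\mathbb C)$ for some $k$. Move
$M_k(\mathbb C)$ to the second side and put $t=t_0/k$. This gives
$M_{s(1)}=uL(\Omega)^tu^*$, and taking relative commutants gives
$M_{s(2)}=uL(\Lambda)^{1/t}u^*$.
\end{proof}

\end{document}
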